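\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the CLT for mass of toral eigenfunctions]{A short proof of the CLT for Planck scale mass of toral eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wigman and Yesha found the asymptotic variance and the Gaussian limit law for the $L^{2}$-mass of a flat eigenfunction of the $2$-torus in a randomly placed disc, just above Planck scale. We give a short proof of their theorem, with the same ranges of radii, the same uniformity and the same arithmetic input. The mass is a quadratic form whose variables may be replaced by Gaussians. Its variance and all its higher moments then follow from one estimate for the row sums of its matrix. The argument also weakens the flatness assumptions.
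\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold with ergodic geodesic flow, most Laplace eigenfunctions spread their $L^{2}$-mass evenly over fixed domains~\cite{Sn,Ze,CdV}. Berry's random wave model~\cite{Berry} predicts the same for shrinking balls, as long as the radius is large compared to the wavelength, or Planck scale. For the torus $\Tb^{2}=\R^{2}/\Z^{2}$, equidistribution close to that scale was obtained by Lester and Rudnick~\cite{LR} and by Granville and Wigman~\cite{GW}. This paper concerns the fluctuations of the mass around its mean.

\subsection{Toral eigenfunctions and their mass in a random disc}

Let $S_{2}$ be the set of positive integers that are sums of two squares. For $n\in S_{2}$ put
\[
\Ec_{n}=\{\lambda\in\Z^{2}:\:|\lambda|^{2}=n\},\qquad N=\#\Ec_{n}.
\]
With $e(t)=e^{2\pi it}$, the real normalised eigenfunctions of eigenvalue $4\pi^{2}n$ are
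\begin{equation}
\label{eq:f}
f_{n}(x)=\sum_{\lambda\in\Ec_{n}}c_{\lambda}e(\langle\lambda,x\rangle),\qquad c_{-\lambda}=\overline{c_{\lambda}},\qquad\sum_{\lambda\in\Ec_{n}}|c_{\lambda}|^{2}=1.
\end{equation}
Those with $|c_{\lambda}|=N^{-1/2}$ for all $\lambda$ form the class $\Bc_{n}$ of \emph{Bourgain's eigenfunctions}.

Let $x$ be uniformly distributed on $\Tb^{2}$, and let $B_{x}(r)$ be the disc of radius $r<1/2$ around $x$. We consider the mass and its standardisation,
\[
X=X_{f_{n},r}=\int_{B_{x}(r)}f_{n}(y)^{2}\,dy,\qquad\hat{X}=\frac{X-\E[X]}{\sqrt{\Var(X)}},
\]
where $\E[X]=\pi r^{2}$. Throughout, $Z$ is a standard real Gaussian, and
\[
T=r\sqrt{n},\qquad\kappa=\tfrac{1}{2}\log\tfrac{\pi}{2}.
\]

\subsection{Statement of the main result: variance and Gaussian moments}

\begin{theorem}[Wigman--Yesha {\cite[Theorem 1.1]{WY}}]
\label{thm:main}
There is a sequence $S_{2}'\subseteq S_{2}$ of relative density one such that, for every function $T_{0}(n)\to\infty$, the following hold as $n\to\infty$ along $S_{2}'$.
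\begin{enumerate}
\item For every $\epsilon>0$,
\[
\Var(X)\sim\frac{16}{3\pi}r^{4}T^{-1}
\]
uniformly for $f_{n}\in\Bc_{n}$ and $T_{0}(n)<T<(\log n)^{\kappa-\epsilon}$.
\item If $T_{1}(n)=O(N^{\xi})$ for every $\xi>0$, then for every $k\ge3$,
\[
\E[\hat{X}^{k}]\to\E[Z^{k}]
\]
uniformly for $f_{n}\in\Bc_{n}$ and $T_{0}(n)<T<T_{1}(n)$.
\end{enumerate}
\end{theorem}

The method of moments turns part (2) into a Central Limit Theorem.

\begin{corollary}
With the hypotheses and the uniformity of Theorem \ref{thm:main}(2),
\[
\sup_{t\in\R}\big|\mathbb{P}(\hat{X}\le t)-\mathbb{P}(Z\le t)\big|\to0.
\]
\end{corollary}

\subsection{The method, and earlier work}

In~\cite{WY} the variance is obtained from an asymptotic formula for the weighted distribution of distances between lattice points. The higher moments are obtained by sorting $2k$-tuples of lattice points by their cycle structure, bounding the contribution of each structure, and counting the tuples in the dominant one.

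We need neither step. We write $X/(\pi r^{2})-1$ as a quadratic form in the exponentials $e(\langle\lambda,x\rangle)$, with matrix $H$, and compare it monomial by monomial with the same form in Gaussian variables. The sum over pairings is common to the two sides, so it never has to be evaluated. The Gaussian form has variance $2\tr H^{2}$, and is nearly normal if the operator norm $\|H\|$ is small compared to its standard deviation. For $f_{n}\in\Bc_{n}$, summing along a row of $H$ gives both $2\tr H^{2}\sim16/(3\pi^{3}T)$ and $\|H\|\ll1/T$, and the theorem follows.

Matching the moments of the exponentials with those of independent variables is the idea behind Bourgain's de-randomisation~\cite{Bo}, which is offered in~\cite{WY} as the intuition for Theorem \ref{thm:main}. Sartori~\cite{Sa} applied it to the mass with $T$ fixed, and then found the limits of $X/(\pi r^{2})$ as $T\to\infty$; these limits do not resolve the fluctuations measured by $\hat{X}$. Diagonalising a Gaussian quadratic form is classical. De Courcy-Ireland and Lemm~\cite{CL} used it, with a criterion involving the trace of the cube of the matrix, to prove a CLT for the mass of Gaussian random waves. The Fourier expansion \eqref{eq:Y} appears in~\cite{GW,WY}. A row sum bound, and an unweighted version of the Cauchy--Schwarz step \eqref{eq:lower}, also occur in~\cite{WY}. No result of~\cite{Sa,CL,GW,WY} is assumed here.

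\subsection{Outline of the paper}

Section \ref{sec:general} recalls the two facts about generic $n$ from which $S_{2}'$ is built, here as in~\cite{WY}. It then reduces Theorem \ref{thm:main} to Theorem \ref{thm:general}, which allows general coefficients. The two parts of the latter are proved in sections \ref{sec:variance} and \ref{sec:moments} from three short lemmas, whose proofs are in section \ref{sec:aux}. The separate results of~\cite{WY} on dimension $3$, on variance bounds and on restricted averages are not discussed.

\section{On Theorem \ref{thm:main}: generic energies and general coefficients}
\label{sec:general}

\subsection{Angular discrepancy}

Let
\[
\Delta(n)=\sup_{I}\left|\frac{\#\{\lambda\in\Ec_{n}:\:\lambda/\sqrt{n}\in I\}}{N}-\frac{|I|}{2\pi}\right|,
\]
where $I$ runs over the arcs of the unit circle. Shrinking $I$ to a point shows that $\Delta(n)\ge1/N$. Erd\H{o}s and Hall~\cite[Theorem 1]{EH} proved that for each $\epsilon>0$ the bound
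\begin{equation}
\label{eq:EH}
\Delta(n)\le(\log n)^{-\kappa+\epsilon}
\end{equation}
holds on a density one subset of $S_{2}$.

\subsection{Spectral correlations}

Let $\Sc_{n}(2k)$ be the set of tuples in $\Ec_{n}^{2k}$ with sum zero. Let $\Dc_{n}(2k)\subseteq\Sc_{n}(2k)$ consist of the \emph{diagonal} tuples, whose entries can be split into $k$ pairs $\lambda,-\lambda$. A chord of a circle other than a diameter is determined by its midpoint, so, as Zygmund~\cite{Zy} observed,
\begin{equation}
\label{eq:Zy}
\Sc_{n}(4)=\Dc_{n}(4).
\end{equation}
By Bombieri and Bourgain~\cite[Theorem 17]{BB} (see \cite[Lemma 4 and (2.23)]{Bo}), for each $k\ge3$ there is $\gamma=\gamma_{k}\in(0,1]$ such that
\begin{equation}
\label{eq:BB}
\#\big(\Sc_{n}(2k)\setminus\Dc_{n}(2k)\big)\ll_{k}N^{k-\gamma}
\end{equation}
on a density one subset of $S_{2}$.\footnote{The statement in \cite{Bo} is for integers $m$ composed of primes $\equiv1\pmod4$. Any $n\in S_{2}$ is of the form $2^{a}q^{2}m$ with $\Ec_{n}$ similar to $\Ec_{m}$, and the upper density in $S_{2}$ of those $n$ with $2^{a}q^{2}>D$ tends to $0$ as $D\to\infty$.}

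\subsection{A version of Theorem \ref{thm:main} with explicit hypotheses}

For $f_{n}$ as in \eqref{eq:f} put $v_{\lambda}=|c_{\lambda}|^{2}$, and let $\lambda_{+}$ be the point of $\Ec_{n}$ that follows $\lambda$ clockwise. As in~\cite{WY}, we measure flatness by
\[
M=N\max_{\lambda}v_{\lambda},\qquad A_{4}=N\sum_{\lambda}v_{\lambda}^{2},\qquad V=N\sum_{\lambda}|v_{\lambda_{+}}-v_{\lambda}|.
\]
Here and below, $\lambda,\mu,\nu$ range over $\Ec_{n}$. We always have $A_{4}\le M$. For $f_{n}\in\Bc_{n}$ we have $M=A_{4}=1$ and $V=0$.

\begin{theorem}
\label{thm:general}
Let $(n,r,f_{n})$ run through any sequence along which $T\to\infty$.
\begin{enumerate}
\item If $T\Delta(n)\to0$ and $MV/A_{4}=o(T)$, then
\[
\Var(X)\sim\frac{16}{3\pi}A_{4}\,r^{4}T^{-1}.
\]
\item Fix $k\ge3$ and assume \eqref{eq:BB} for this $k$. If $T\Delta(n)=O(1)$, $T=N^{o(1)}$ and $M=o(\sqrt{T})$, then $\E[\hat{X}^{k}]\to\E[Z^{k}]$.
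\end{enumerate}
\end{theorem}

\begin{remark}
The corresponding result \cite[Theorem 2.5]{WY} asks for more flatness: $MV/A_{4}=o(T/\log T)$ in part (1), and $M=T^{o(1)}$ in part (2). Its discrepancy hypothesis is stated as \eqref{eq:EH}, and is used there through the bounds on $T\Delta(n)$ assumed above.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:general}]
Since $\sum_{n\le y}\#\Ec_{n}\ll y$, only $O(y/\log y)$ integers $n\le y$ have $N>\log n$. By Landau's theorem $S_{2}$ has $\asymp y/\sqrt{\log y}$ elements up to $y$, so $N\le\log n$ on a density one subset. A diagonal argument now gives a density one sequence $S_{2}'$ along which $N\le\log n$, $\Delta(n)\le(\log n)^{-\kappa+o(1)}$, and \eqref{eq:BB} holds for every fixed $k$.

In part (1) we have $T<(\log n)^{\kappa-\epsilon}$, and in part (2) we have $T=N^{o(1)}\le(\log n)^{o(1)}$. In both cases $T\Delta(n)\to0$. Thus Theorem \ref{thm:general} applies to every sequence of permitted choices of $r$ and $f_{n}\in\Bc_{n}$, which is the claimed uniformity.
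\end{proof}

\section{Proof of Theorem \ref{thm:general}, part 1: the variance}
\label{sec:variance}

\subsection{The mass as a quadratic form}

The mean of $e(\langle\xi,y\rangle)$ over the disc $|y|<r$ is $K(r|\xi|)$, where $K$ is the real even function
\[
K(s)=\frac{2}{\pi}\int_{-1}^{1}\sqrt{1-u^{2}}\,e(su)\,du=\frac{J_{1}(2\pi s)}{\pi s}.
\]
Clearly $K(0)=1$, $|K|\le1$ and $|K'|\le2\pi$. The classical Bessel bound $J_{1}(t)\ll t^{-1/2}$ and Plancherel's theorem give, respectively,
\begin{equation}
\label{eq:K}
|K(s)|\ll w(s):=(1+s)^{-3/2}\quad(s\ge0),\qquad\int_{0}^{\infty}K(s)^{2}\,ds=\frac{8}{3\pi^{2}}.
\end{equation}

Write $K_{\lambda\mu}=K(r|\lambda-\mu|)$, and define a Hermitian matrix $H$ by
\[
H_{\lambda\mu}=\overline{c_{\lambda}}c_{\mu}K_{\lambda\mu}\quad(\lambda\ne\mu),\qquad H_{\lambda\lambda}=0.
\]
Averaging $|f_{n}|^{2}$ over $B_{x}(r)$ term by term, we get
\begin{equation}
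\label{eq:Y}
Y:=\frac{X}{\pi r^{2}}-1=z^{*}Hz,\qquad z_{\lambda}=e(\langle\lambda,x\rangle).
\end{equation}
Let $\zeta_{\lambda}$ be standard complex Gaussians, independent except for the relations $\zeta_{-\lambda}=\overline{\zeta_{\lambda}}$, and put
\begin{equation}
\label{eq:sigma}
Q=\zeta^{*}H\zeta,\qquad\sigma^{2}=2\tr H^{2}=2\sum_{\lambda,\mu}v_{\lambda}v_{\mu}K_{\lambda\mu}^{2}-\frac{2A_{4}}{N}.
\end{equation}
The next three lemmas are proved in section \ref{sec:aux}.

\begin{lemma}[Comparison]
\label{lem:compare}
We have $\E[Y^{2}]=\E[Q^{2}]+O(A_{4}/N)$. If $k\ge3$ and \eqref{eq:BB} holds, then $\E[Y^{k}]=\E[Q^{k}]+O_{k}(M^{k}N^{-\gamma})$.
\end{lemma}

\begin{lemma}[The Gaussian form]
\label{lem:gauss}
We have $\E[Q^{2}]=\sigma^{2}$. If $\sigma>0$ and $k\ge3$, then $\E[(Q/\sigma)^{k}]=\E[Z^{k}]+O_{k}(\|H\|/\sigma)$.
\end{lemma}

\begin{lemma}[Row sums]
\label{lem:rows}
Let $\phi=w$ or $\phi=K^{2}$. As $T\to\infty$, uniformly in $n$ and $\lambda$,
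\[
\frac{T}{N}\sum_{\mu}\phi(r|\lambda-\mu|)=\frac{1}{\pi}\int_{0}^{\infty}\phi(s)\,ds+o(1)+O(T\Delta(n)).
\]
\end{lemma}

\subsection{Evaluating the variance}

\begin{proof}[Proof of Theorem \ref{thm:general}, part 1, assuming Lemmas \ref{lem:compare}--\ref{lem:rows}]
By Lemmas \ref{lem:compare} and \ref{lem:gauss} and by \eqref{eq:sigma},
\[
\E[Y^{2}]=2\sum_{\lambda}v_{\lambda}^{2}\sum_{\mu}K_{\lambda\mu}^{2}+2R+O(A_{4}/N),\qquad R=\sum_{\lambda,\mu}v_{\lambda}(v_{\mu}-v_{\lambda})K_{\lambda\mu}^{2}.
\]
By Lemma \ref{lem:rows} and \eqref{eq:K}, the first term is asymptotic to $16A_{4}/(3\pi^{3}T)$. The last term is negligible, because $1/N\le\Delta(n)=o(1/T)$. Since $\Var(X)=\pi^{2}r^{4}\,\E[Y^{2}]$, it remains to show that $R=o(A_{4}/T)$. For Bourgain's eigenfunctions $R=0$, and the proof is complete.

In general, $|v_{\mu}-v_{\lambda}|$ is at most the sum of $|v_{\nu_{+}}-v_{\nu}|$ over the points $\nu$ on a shortest closed arc joining $\lambda$ and $\mu$. For such $\nu$, both $|\lambda-\nu|$ and $|\mu-\nu|$ are at most $|\lambda-\mu|$, so \eqref{eq:K} gives $K_{\lambda\mu}^{2}\ll w(r|\lambda-\nu|)\,w(r|\mu-\nu|)$. Hence, by Lemma \ref{lem:rows},
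\[
|R|\ll\frac{M}{N}\sum_{\nu}|v_{\nu_{+}}-v_{\nu}|\Big(\sum_{\lambda}w(r|\lambda-\nu|)\Big)^{2}\ll\frac{MV}{T^{2}}=o\Big(\frac{A_{4}}{T}\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:general}, part 2: the higher moments}
\label{sec:moments}

\begin{proof}[Proof of Theorem \ref{thm:general}, part 2, assuming Lemmas \ref{lem:compare}--\ref{lem:rows}]
Cut the circle of radius $\sqrt{n}$ into $O(T)$ arcs $I$ of length at most $1/(4\pi r)$. If $\lambda$ and $\mu$ lie in the same arc, then $K_{\lambda\mu}\ge1/2$. As $\sum_{\lambda}v_{\lambda}=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:lower}
\sum_{\lambda,\mu}v_{\lambda}v_{\mu}K_{\lambda\mu}^{2}\ge\frac{1}{4}\sum_{I}\Big(\sum_{\lambda\in I}v_{\lambda}\Big)^{2}\gg\frac{1}{T}.
\end{equation}
The hypotheses imply that $N\to\infty$ and $A_{4}/N\le M/N=o(1/T)$. So, by \eqref{eq:sigma} and Lemmas \ref{lem:compare} and \ref{lem:gauss},
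\[
\E[Y^{2}]\sim\sigma^{2}\gg1/T.
\]

No eigenvalue of a matrix exceeds its largest absolute row sum in modulus. By \eqref{eq:K} and Lemma \ref{lem:rows}, therefore,
\[
\|H\|\le\frac{M}{N}\max_{\lambda}\sum_{\mu}|K_{\lambda\mu}|\ll\frac{M}{T}.
\]
Lemmas \ref{lem:compare} and \ref{lem:gauss} now yield
\[
\E[(Y/\sigma)^{k}]=\E[Z^{k}]+O_{k}\big(MT^{-1/2}+M^{k}T^{k/2}N^{-\gamma}\big).
\]
The error tends to zero, since $M=o(\sqrt{T})$ and $T=N^{o(1)}$. As $\hat{X}=Y/\sqrt{\E[Y^{2}]}$ and $\E[Y^{2}]\sim\sigma^{2}$, the result follows.
\end{proof}

\section{Proofs of the auxiliary lemmas}
\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $k\ge2$. Since $\overline{z_{\lambda}}=z_{-\lambda}$, expanding the $k$-th power of \eqref{eq:Y} gives
\[
Y^{k}=\sum_{\lambda_{1},\dots,\lambda_{2k}}b(\lambda_{1},\dots,\lambda_{2k})\,z_{\lambda_{1}}\cdots z_{\lambda_{2k}},\qquad|b|\le|c_{\lambda_{1}}\cdots c_{\lambda_{2k}}|\le\Big(\frac{M}{N}\Big)^{k},
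\]
and $Q^{k}$ is the same polynomial in $\zeta$. The mean of $z_{\lambda_{1}}\cdots z_{\lambda_{2k}}$ is $1$ on $\Sc_{n}(2k)$ and $0$ elsewhere. On the Gaussian side, $\E[\zeta_{\lambda}^{p}\zeta_{-\lambda}^{q}]$ is $p!$ if $p=q$ and $0$ otherwise. So the mean of $\zeta_{\lambda_{1}}\cdots\zeta_{\lambda_{2k}}$ vanishes off $\Dc_{n}(2k)$, equals $1$ on diagonal tuples with distinct entries, and always lies in $[0,k!]$.

The two means thus differ only on $\Sc_{n}(2k)\setminus\Dc_{n}(2k)$ and on the $O_{k}(N^{k-1})$ diagonal tuples with a repeated entry. Under \eqref{eq:BB} there are $O_{k}(N^{k-\gamma})$ such tuples in all, which proves the second claim. For $k=2$, by \eqref{eq:Zy}, they are just the permutations of the tuples $(\lambda,\lambda,-\lambda,-\lambda)$. These contribute $O(\sum_{\lambda}v_{\lambda}^{2})=O(A_{4}/N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
The Hermitian product of $\C^{\Ec_{n}}$ is real on
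\[
W=\{u\in\C^{\Ec_{n}}:\:u_{-\lambda}=\overline{u_{\lambda}}\text{ for all }\lambda\}.
\]
It makes $W$ a real Euclidean space of dimension $N$, in which $\zeta$ is a standard Gaussian vector. As $H_{-\lambda,-\mu}=\overline{H_{\lambda\mu}}$, the matrix $H$ acts on $W$ as a symmetric operator. Take an orthonormal eigenbasis of $W$; it is also one of $\C^{\Ec_{n}}$. In this basis
\[
Q=\sum_{j=1}^{N}\alpha_{j}Z_{j}^{2},
\]
where the $\alpha_{j}$ are the eigenvalues of $H$ and the $Z_{j}$ are independent copies of $Z$.

The $m$-th cumulant of $Z^{2}$ is $2^{m-1}(m-1)!$, so that of $Q$ is $2^{m-1}(m-1)!\,\tr H^{m}$. This is $0$ for $m=1$ and $\sigma^{2}$ for $m=2$. For $m\ge3$ we use $\|H\|\le\sigma$ to get
\[
|\tr H^{m}|\le\|H\|^{m-2}\sigma^{2}\le\|H\|\sigma^{m-1}.
\]
Thus the $m$-th cumulants of $Q/\sigma$ and of $Z$ differ by $O_{m}(\|H\|/\sigma)$ for every $m$. The lemma follows, because the $k$-th moment is a fixed polynomial in the first $k$ cumulants.
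\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rows}]
In both cases $|\phi|+|\phi'|\ll w$, and $w$ is integrable. If $t\in[0,2\pi)$ is the angle from $\lambda$ to $\mu$, then $r|\lambda-\mu|=2T\sin(t/2)$. The function $\psi(t)=\phi(2T\sin(t/2))$ has total variation at most $2\int_{0}^{\infty}|\phi'|\ll1$ on $[0,2\pi]$. By Koksma's inequality \cite[Chapter 2, Theorem 5.1]{KN}, the average of a function over a finite set differs from its mean by at most its variation times the discrepancy of the set. Hence
\[
\frac{T}{N}\sum_{\mu}\phi(r|\lambda-\mu|)=\frac{T}{\pi}\int_{0}^{\pi}\psi(t)\,dt+O(T\Delta(n)).
\]
With $t=s/T$, the main term becomes
\[
\frac{1}{\pi}\int_{0}^{\pi T}\phi\Big(2T\sin\frac{s}{2T}\Big)\,ds,
\]
which depends only on $T$. The integrand tends to $\phi(s)$ and is $O(w(2s/\pi))$, so dominated convergence finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berry} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A \textbf{10} (1977), 2083--2091.

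\bibitem{BB} E. Bombieri and J. Bourgain, \emph{A problem on sums of two squares}, Int. Math. Res. Not. (2015), no. 11, 3343--3407.

\bibitem{Bo} J. Bourgain, \emph{On toral eigenfunctions and the random wave model}, Israel J. Math. \textbf{201} (2014), 611--630; arXiv:1303.2881.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. \textbf{102} (1985), 497--502.

\bibitem{CL} M. de Courcy-Ireland and M. Lemm, \emph{A central limit theorem for integrals of random waves}, arXiv:1903.06558.

\bibitem{EH} P. Erd\H{o}s and R. R. Hall, \emph{On the angular distribution of Gaussian integers with fixed norm}, Discrete Math. \textbf{200} (1999), 87--94.

\bibitem{GW} A. Granville and I. Wigman, \emph{Planck-scale mass equidistribution of toral Laplace eigenfunctions}, Comm. Math. Phys. \textbf{355} (2017), 767--802.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, New York, 1974.

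\bibitem{LR} S. Lester and Z. Rudnick, \emph{Small scale equidistribution of eigenfunctions on the torus}, Comm. Math. Phys. \textbf{350} (2017), 279--300.

\bibitem{Sa} A. Sartori, \emph{Mass distribution for toral eigenfunctions via Bourgain's de-randomisation}, arXiv:1812.00962.

\bibitem{Sn} A. I. Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk \textbf{29} (1974), no. 6, 181--182.

\bibitem{WY} I. Wigman and N. Yesha, \emph{Central limit theorem for Planck-scale mass distribution of toral Laplace eigenfunctions}, Mathematika \textbf{65} (2019), 643--676; arXiv:1712.03318.

\bibitem{Ze} S. Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

\bibitem{Zy} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

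\end{thebibliography}

\end{document}
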